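\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oR}{\overline{\mathcal R}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\He}{\mathsf{He}}
\newcommand{\sO}{\mathsf O}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\se}{\mathsf e}
\newcommand{\pp}{\mathsf p}
\newcommand{\ii}{\mathsf i}
\newcommand{\suma}{\mathbf a}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\high}{\mathrm{high}}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\ch}{ch}
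\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\title[Quantum tau functions, $\Omega$-classes and descendants]{Quantum tau functions, $\Omega$-classes and descendants\\ for all cohomological field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blot, Lewa\'nski and Shadrin expressed the topological tau function of the quantum double ramification (DR) hierarchy through an $\Omega$-class, for cohomological field theories (CohFTs) of degree less than $g-1+n$. We show that this bound is optimal for their formula, and we extend their theorem to every CohFT with unit. The $\Omega$-class always produces a quantum tau function, related to the topological one by an explicit quantum normal Miura transformation. We prove the same for a deformation in $\hbar$ of the descendant potential, which gives a quantum version of the strong DR/DZ equivalence. We also prove the conjectured polynomiality of the $\Omega$-class involved, and recover all quantum correlators from its polynomial continuation.
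\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cohomological field theory (CohFT) gives rise to two Hamiltonian integrable hierarchies. The Dubrovin--Zhang (DZ) hierarchy \cite{DZ,BPS} is modelled on the Witten--Kontsevich theorem: the logarithm of its topological tau function is the descendant potential, made of integrals of the CohFT against $\psi$-classes. Buryak's hierarchy \cite{Bur} is built from double ramification (DR) cycles. According to the strong DR/DZ equivalence, conjectured in \cite{BDGR1} and proved in \cite{DRDZ,BSS}, the logarithms of the two tau functions differ by a differential polynomial evaluated on the topological solution. In other words, they are related by a normal Miura transformation. It was shown recently in \cite{Obs}, building on \cite{BLRS,BLSOmega}, that this remains true when the $\psi$-classes are replaced by $\lambda_g\He_{g,n}$, where $\He_{g,n}$ is a particular $\Omega$-class.

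\medskip

These results concern the classical hierarchies. The DR hierarchy also has a quantisation \cite{BR}, with quantum tau functions \cite{BDGR2}, and here curves that are not of compact type contribute. No counterpart on the DZ side was known, as noted in \cite[Section~1]{BLSOmega}. After the trivial CohFT was treated in \cite{Blot,BB}, Blot, Lewa\'nski and Shadrin \cite{BLS} found two formulas for the logarithm $F$ of the topological quantum tau function. One uses rubber maps and holds for all CohFTs. The other uses $\He_{g,n}$ and the total Hodge class, and requires
\begin{equation}\label{eq:degree}
\deg c_{g,n}<g-1+n .
\end{equation}
For other CohFTs, \cite[Corollary~5.4]{BLS} gives a sum over graphs for the discrepancy, without an interpretation in terms of the hierarchy. Even the generating series of the $\He$-integrals is then undefined, since it requires the polynomiality of $\He_{g,n}$ in its parameters, which is conjectured in \cite[Remark~2.5]{BLS}.

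\medskip

In this paper we remove condition \eqref{eq:degree}. We prove the polynomiality conjecture, and obtain the following for every CohFT with unit.
\begin{enumerate}
\item The generating series of the $\He$-integrals equals $F+\cP^{\tp}$, where $\cP$ is an explicit differential polynomial and $\cP^\tp$ is its evolution under the quantum flows. So it is the logarithm of a quantum tau function of the same hierarchy. Under \eqref{eq:degree} we have $\cP=0$, but $\cP$ can be nonzero as soon as equality is allowed in \eqref{eq:degree}.
\item The same holds for a class $\Psi_{g,n}$ that deforms $\prod_i(1-a_i\psi_i)^{-1}$. This is a quantum version of the strong DR/DZ equivalence, and it gives back the classical one at $\hbar=0$.
\item Every quantum correlator is an integral of $\He_{g,n+1}$ with no correction term, once this polynomial is continued to parameters of sum zero.
\end{enumerate}

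There are two main steps. We first show that the rubber formula of \cite{BLS} governs the quantum evolution of every differential polynomial. We then bound the degree of $\cP$ by virtual localisation on an orbifold line.

\subsection{Outline of the paper}
The rest of this section fixes conventions. Section~\ref{sec:main} contains the statements, the central one being Theorem~\ref{thm:main}. Sections~\ref{sec:flows}--\ref{sec:sharp} contain the proofs.

\subsection{The quantum DR hierarchy and its topological tau function}

Let $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n},\CC)$ be a CohFT with metric $\eta$, and let $v_1,\dots,v_N$ be a basis of $V$ whose first vector is the unit. Repeated Greek indices are summed, and degrees of cohomology classes are complex degrees. Let $c_{g,n;k}$ be the part of degree $k$, and put
\[
c^{[\mu]}_{g,n}=\sum_k\mu^kc_{g,n;k},\qquad \Lambda_g=\sum_{l=0}^g\epsilon^{2l}\hbar^{g-l}\lambda_l .
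\]
The monomial $\epsilon^{2l}\hbar^{g-l}\mu^k$ is said to have genus $g$. For a list $\vec a=(a_1,\dots,a_n)$ we write $|\vec a|$, or $\suma$, for the sum of its entries.

The ring of differential polynomials is $\cA=\CC[[u^*_0]][u^*_{>0}][[\epsilon^2,\hbar,\mu]]$, with $\deg u^\alpha_s=s$, $\deg\epsilon^2=\deg\hbar=-2$ and $\deg\mu=0$. We substitute $u^\alpha_s=\sum_{a\in\ZZ}a^sp^\alpha_ae^{ax}$, and let $\overline f$ be the coefficient of $e^{0\cdot x}$ in $f-f|_{u=0}$. The bracket $[\cdot,\cdot]$ is the commutator of the product
\[
f\star h=f\exp\Big(\sum_{y>0}\hbar\,y\,\eta^{\alpha\beta}\overleftarrow{\frac{\partial}{\partial p^\alpha_y}}\,\overrightarrow{\frac{\partial}{\partial p^\beta_{-y}}}\Big)h .
\]
The Hamiltonian densities are, for $d\ge-1$,
\[
H_{d,\alpha}=\sum_{2g+n>0}\frac1{n!}\sum_{\vec a\in\ZZ^n}\Big(\int_{\DR_g(0,\vec a,-\suma)}\psi_1^{d+1}\Lambda_g\,c^{[\mu]}_{g,n+2}(v_\alpha,v_{\alpha_1},\dots,v_{\alpha_n},v_1)\Big)p^{\alpha_1}_{a_1}\cdots p^{\alpha_n}_{a_n}e^{\suma x}.
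\]
They lie in $\cA$ because $\DR_g$ is a polynomial of degree $2g$ in its arguments \cite{Pix,Spe}. By \cite{BR,BDGR2}, the quantum flows
\[
X_{d,\alpha}f=\tfrac1\hbar[f,\overline H_{d,\alpha}],\qquad d\ge0,
\]
preserve $\cA$ and commute with each other and with $\partial_x$. Moreover there are symmetric two-point functions $\Omega_{d,\alpha;d',\beta}\in\cA$ with $\partial_x\Omega_{d,\alpha;d',\beta}=X_{d',\beta}H_{d-1,\alpha}$. We fix their constant terms as in \cite[Definition~1.8]{BLS}.

\begin{defn}
The \emph{topological evolution} of $f\in\cA$ is the power series
\[
f^\tp=\exp\Big(\sum_{d\ge0}t^\alpha_dX_{d,\alpha}\Big)f\,\Big|_{u^\beta_s=\delta_{s,1}\delta_{\beta,1}} .
\]
The logarithm of the \emph{topological quantum tau function} is the series
\[
F=\sum_{\substack{n\ge1,\ 2g-2+n>0\\0\le l\le g,\ k\ge0}}\frac{\epsilon^{2l}\hbar^{g-l}\mu^k}{n!}\sum_{d_1,\dots,d_n\ge0}\langle\tau_{d_1,\alpha_1}\cdots\tau_{d_n,\alpha_n}\rangle_{l,g-l;k}\,t^{\alpha_1}_{d_1}\cdots t^{\alpha_n}_{d_n}
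\]
determined by $\partial^2F/\partial t^\alpha_d\partial t^\beta_{d'}=\Omega^\tp_{d,\alpha;d',\beta}$ and $\langle\tau_{d,\alpha}\rangle_{l,g-l;k}=\langle\tau_{0,1}\tau_{d+1,\alpha}\rangle_{l,g-l;k}$. We omit its constant term.
\end{defn}

\begin{rem}
Our $x,\hbar,\epsilon^2$ are the $\ii x,\ii\hbar,-\epsilon^2$ of \cite{BLS}, where $\ii^2=-1$. The correlators are the same. Indeed, by a dimension count only terms of degree $m=\sum d_i+l+k-2g+1$ in the variables $u$ contribute to a correlator. The change of conventions therefore produces the factor $(-1)^l\ii^{g-l}\ii^{n-2}(-\ii)^m$, which cancels the normalising factor $\ii^{\sum d_i-3g+3-n+k}$ of \cite{BLS}.
\end{rem}

For $\vec a\in\ZZ^n_{>0}$, let $\oM^\sim_g(\vec a,-\suma)$ be the space of rubber maps with profile $\vec a$ over $0$ and $(\suma)$ over $\infty$. Let $s$ be its map to $\oM_{g,n+1}$, let $\tilde\psi_0,\tilde\psi_\infty$ be the cotangent classes of the target, and let $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ be the forgetful map. Put
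\[
A^1_{g,n}(\vec a)=s_*\Big(\frac{\Lambda_g}{1-\tilde\psi_0}[\oM^\sim_g(\vec a,-\suma)]^\vir\Big),\qquad A_{g,n}(\vec a)=\frac1\suma\pi_*A^1_{g,n}(\vec a).
\]

\begin{prop}[{\cite[Proposition~2.3 and Theorem~1]{BLS}}]\label{prop:BLS}
The class $A_{g,n}(\vec a)$ is a polynomial in $\vec a$, in which the contribution of $\tilde\psi_0^d$ has degree at most $2g+d-1$. Moreover,
\[
\langle\tau_{d_1,\alpha_1}\cdots\tau_{d_n,\alpha_n}\rangle_{l,g-l;k}=\Coeff_{a_1^{d_1}\cdots a_n^{d_n}\epsilon^{2l}\hbar^{g-l}}\int_{\oM_{g,n}}A_{g,n}(\vec a)\,c_{g,n;k}(v_{\alpha_1},\dots,v_{\alpha_n}).
\]
\end{prop}

Only $d=2g-2+n-k-l$ contributes to this integral. Hence a nonzero correlator satisfies
\begin{equation}\label{eq:Fbounds}
k+l\le2g-2+n,\qquad \sum d_i\le4g-3+n-k-l .
\end{equation}

\subsection{Background on \texorpdfstring{$\Omega$}{Omega}-classes}\label{sec:omega}

Let $2g-2+n>0$ and $\vec a\in\ZZ^n_{\ge0}$, with $r=\suma>0$. Let $\oR_g(\vec a)$ be the moduli stack of twisted stable curves, with markings $x_1,\dots,x_n$, equipped with an $r$-th root $M$ of $\mathcal O(-\sum a_ix_i)$. We denote its universal curve by $\pp$. The forgetful map $\varrho\colon\oR_g(\vec a)\to\oM_{g,n}$ has degree $r^{2g-1}$. The bundle $L=M^{-1}(-\sum x_i)$ is the universal $r$-th root of $\mathcal O(-\sum(r-a_i)x_i)$. The class denoted in \cite[Section~1.3]{BLS} by the Hebrew letter \emph{he} is
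\begin{equation}\label{eq:He}
\He_{g,n}(\vec a)=r^{1-g}\,\Omega^{[r]}_{g,n}(r,0;-\vec a)=\frac{r^{1-g}}{\prod_{i}(1-a_i\psi_i)}\,\varrho_*\sum_{j\ge0}r^jc_j(-R\pp_*L).
\end{equation}

Chiodo's formula \cite{Chi}, in terms of the Bernoulli polynomials $B_j$, reads
\begin{equation}\label{eq:Chiodo}
(j+1)!\,\ch_j(R\pp_*M)=B_{j+1}(0)\kappa_j-\sum_iB_{j+1}\big(\tfrac{a_i}r\big)\psi_i^j+\frac r2\sum_{w=0}^{r-1}B_{j+1}\big(\tfrac wr\big)\,\iota_{w*}\frac{\psi^j-(-\psi')^j}{\psi+\psi'} .
\end{equation}
Here $\iota_w$ is the boundary map for a node at which $M$ has multiplicity $w$ on the branch carrying $\psi$. The same formula holds for $L$, with its own multiplicities.

The bundle $M$ has total degree $-1$ and nonpositive degree on each component, so it has no sections. Therefore
\[
\FF=(R^1\pp_*M)^\vee
\]
is a vector bundle of rank $g$, a fact already exploited by Clader and Janda \cite{CJ}. We denote its Chern roots by $\phi_1,\dots,\phi_g$.

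\section{Main statements}\label{sec:main}

\subsection{Rubber maps and the quantum flows}

A \emph{symbol} is a sequence $f=(f_n)_{n\ge0}$ of $S_n$-equivariant maps
\[
f_n\colon\ZZ_{>0}^n\to(V^*)^{\otimes n}[[\epsilon^2,\hbar,\mu]].
\]
It is \emph{polynomial} if the coefficient of each monomial $\epsilon^{2l}\hbar^{g-l}\mu^k$ in each $f_n$ is a polynomial. The symbol of $f\in\cA$ is
\[
\widehat f_n(\vec a)(v_{\alpha_1},\dots,v_{\alpha_n})=\sum_{d_1,\dots,d_n}\frac{\partial^nf}{\partial u^{\alpha_1}_{d_1}\cdots\partial u^{\alpha_n}_{d_n}}\Big|_{u=0}a_1^{d_1}\cdots a_n^{d_n}=\frac{\partial^nf}{\partial p^{\alpha_1}_{a_1}\cdots\partial p^{\alpha_n}_{a_n}}\Big|_{p=0,\,x=0}.
\]
This identifies $\cA$ with the polynomial symbols whose degrees, for fixed $g,l,k$, are bounded independently of $n$. The first formula, with $t$ in place of $u$, defines the symbol of a series in the times. The sums will be finite for all the series that we consider.

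Let $\vec a\in\ZZ^n_{>0}$ and $\vec b\in\ZZ^m_{>0}$ have the same sum, and let $\chi\ge1$. Let $\oM^\bullet_\chi(\vec a,-\vec b)$ be the space of rubber maps with labelled profiles $\vec a$ over $0$ and $\vec b$ over $\infty$. The source may be disconnected. Its connected components $C$ have positive degree, genus $g_C$ and $n_C$ markings, with $\sum_C(2g_C-2+n_C)=\chi$. The virtual dimension is $\chi-1$. A component with $(g_C,n_C)=(0,2)$ is called \emph{trivial}, and we set $c^{[\mu]}_{0,2}=\eta$.

Adapting the notation of \cite[Section~5]{BLS}, for a series $K$ in $\tilde\psi_0,\tilde\psi_\infty$ we put $(K\rhd f)_0=0$ and
\begin{equation}\label{eq:rhd}
(K\rhd f)_n(\vec a)=\sum_{m,\chi\ge1}\frac{\hbar^m}{m!}\sum_{|\vec b|=\suma}b_1\cdots b_m\Big(\int_{[\oM^\bullet_\chi(\vec a,-\vec b)]^\vir}K\prod_C\hbar^{-1}\Lambda_{g_C}c^{[\mu]}_{g_C,n_C}\Big)\cdot f_m(\vec b).
\end{equation}
The dot contracts the $m$ tensor factors attached to $\vec b$ by means of $\eta^{-1}$. Set
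\[
\sS=1+\frac1{1-\tilde\psi_0}\rhd{},
\]
and let $\sigma$ be the automorphism of $\cA$ given by $u^1_1\mapsto u^1_1+1$.

\begin{thm}\label{thm:flows}
For every CohFT with unit and every $f\in\cA$, we have $\widehat{f^\tp}=\sS\,\widehat{\sigma f}$.
\end{thm}

The proof occupies Section~\ref{sec:flows}. Up to the string equation, the formula of Proposition~\ref{prop:BLS} is the case $f=\eta_{1\alpha}u^\alpha_0$.

\subsection{The quantum descendant class and polynomiality}

\begin{defn}
The \emph{quantum descendant class} is
\[
\Psi_{g,n}(\vec a)=\frac{\suma^{1-2g}}{\prod_{i=1}^n(1-a_i\psi_i)}\;\varrho_*\prod_{j=1}^g\Big(\epsilon^2+\frac{\hbar\,\suma}{1+\suma\,\phi_j}\Big).
\]
\end{defn}

It interpolates between the usual descendants and the class \eqref{eq:He}:
\begin{equation}\label{eq:limits}
\Psi_{g,n}\big|_{\hbar=0}=\frac{\epsilon^{2g}}{\prod_i(1-a_i\psi_i)},\qquad\Psi_{g,n}\big|_{\epsilon=0}=\hbar^g\,\He_{g,n}.
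\end{equation}
The first equality is clear, and the second is Lemma~\ref{lem:Mumford}.

\begin{thm}\label{thm:poly}
On $\ZZ^n_{\ge0}\setminus\{0\}$, the part of cohomological degree $i$ of $\Coeff_{\epsilon^{2l}\hbar^{g-l}}\Psi_{g,n}(\vec a)$ is a polynomial in $\vec a$ of degree at most $i+g-l$, with tautological coefficients. In particular, $\He_{g,n}(\vec a)$ is a polynomial. Its part of cohomological degree $i$ has degree at most $g+i$, and is divisible by $\suma$ if $i<g$.
\end{thm}

This settles the conjecture of \cite[Remark~2.5]{BLS}; the case of compact type was treated in \cite{BLRS,BLSOmega}. We give the proof in Section~\ref{sec:poly}.

\subsection{Quantum tau functions for arbitrary CohFTs}

Let $\sO_{g,n}$ be either $\Lambda_g\He_{g,n}$ or $\Psi_{g,n}$. By Theorem~\ref{thm:poly} there is a series $F^\sO$ in the times, without constant term, whose symbol is
\[
\widehat{F^\sO}_n(\vec a)=\sum_{g:\ 2g-2+n>0}\int_{\oM_{g,n}}\sO_{g,n}(\vec a)\,c^{[\mu]}_{g,n},\qquad n\ge1 .
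\]
In this language, \cite[Theorem~2]{BLS} says that $F^{\Lambda\He}=F$ under condition \eqref{eq:degree}. By \eqref{eq:limits}, the series $F^\Psi|_{\hbar=0,\mu=1}$ is the descendant potential of the CohFT, up to its constant term.

We call the term with $\epsilon^{2l}\hbar^{g-l}\mu^k$ in $f_n$ \emph{low} if $k+l\le2g-2+n$, and \emph{high} otherwise. The sum of the high terms of a symbol $f$ is denoted by $[f]_\high$.

\begin{thm}\label{thm:main}
Let $\sO=\Lambda\He$ or $\sO=\Psi$. For every CohFT with unit there is a unique differential polynomial $\cP^\sO\in\cA$ such that
\begin{equation}\label{eq:main}
F^\sO=F+(\cP^\sO)^\tp .
\end{equation}
It has degree at most $-2$, and it is given by
\begin{equation}\label{eq:P}
\widehat{\sigma\cP^\sO}=\Big[\widehat{F^\sO}-\frac1{1+\tilde\psi_\infty}\rhd\widehat{F^\sO}\Big]_\high .
\end{equation}
\end{thm}

The proof is in Section~\ref{sec:proofmain}. The right hand side of \eqref{eq:P} does not involve $F$, so the theorem computes $F$ from $F^\sO$. Its meaning for the hierarchy is the following quantum form of a normal Miura transformation.

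\begin{cor}\label{cor:tau}
Put
\[
\widetilde H_{d-1,\alpha}=H_{d-1,\alpha}+\partial_xX_{d,\alpha}\cP^\sO,\qquad\widetilde\Omega_{d,\alpha;d',\beta}=\Omega_{d,\alpha;d',\beta}+X_{d,\alpha}X_{d',\beta}\cP^\sO .
\]
Then the $\widetilde H_{d,\alpha}$ are tau-symmetric densities for the quantum DR Hamiltonians, with two-point functions $\widetilde\Omega$, and $\exp F^\sO$ is a quantum tau function of the topological solution:
\[
\partial_x\widetilde\Omega_{d,\alpha;d',\beta}=X_{d',\beta}\widetilde H_{d-1,\alpha}=X_{d,\alpha}\widetilde H_{d'-1,\beta},\qquad\frac{\partial^2F^\sO}{\partial t^\alpha_d\partial t^\beta_{d'}}=\widetilde\Omega^\tp_{d,\alpha;d',\beta}.
\]
\end{cor}

\begin{proof}
The densities change by total derivatives, and the flows commute with each other and with $\partial_x$. The last equality follows from \eqref{eq:main}, since $\partial f^\tp/\partial t^\alpha_d=(X_{d,\alpha}f)^\tp$.
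\end{proof}

\begin{rem}
At $\hbar=0$, Equation~\eqref{eq:main} is the strong DR/DZ equivalence \cite{DRDZ,BSS} for $\sO=\Psi$, and the equivalence of \cite{Obs} for $\sO=\Lambda\He$, both in the case of CohFTs. Thus Corollary~\ref{cor:tau} for $\sO=\Psi$ quantises the tau structure of the DZ hierarchy together with its topological tau function.
\end{rem}

\subsection{The degree condition}

The term of \eqref{eq:rhd} indexed by $\chi$ raises $2g+n$ by $\chi$. By the value of the virtual dimension, it raises $k+l$ by at most $\chi-1$. Hence
\begin{equation}\label{eq:lowers}
K\rhd{}\ \text{ strictly increases }2g+n\text{ and strictly decreases }k+l-2g-n .
\end{equation}

\begin{cor}\label{cor:degree}
We have $F^\sO=F$ if and only if $\widehat{F^\sO}$ has no high terms. In particular, $F=F^{\Lambda\He}=F^\Psi$ under condition \eqref{eq:degree}. If $\deg c_{g,n}\le g-1+n$ for all $g$ and all $n\ge1$, then $\widehat{\sigma\cP^\sO}=[\widehat{F^\sO}]_\high$, and $\cP^\sO$ does not depend on $\hbar$.
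\end{cor}

\begin{proof}
The condition is necessary by \eqref{eq:Fbounds}, and sufficient by \eqref{eq:P} and \eqref{eq:lowers}. If $k\le g-1+n$, then $k+l\le2g-1+n$, with equality only for $k=g-1+n$ and $l=g$. Together with \eqref{eq:lowers}, this gives the other two claims.
\end{proof}

For $\sO=\Lambda\He$, the sufficiency recovers \cite[Corollary~5.5]{BLS}.

\begin{ex}
For the Hodge CohFT $c_{g,n}=1+\lambda_1+\dots+\lambda_g$, high terms have $n=1$ and $k=l=g$. We get $\cP^{\Lambda\He}=0$, because $\lambda_g^2=0$, and
\[
\cP^\Psi=\sum_{g\ge1}(\epsilon^2\mu)^g\,u_{2g-2}\int_{\oM_{g,1}}\lambda_g\psi_1^{2g-2}.
\]
\end{ex}

The correction term in Theorem~\ref{thm:main} is needed as soon as \eqref{eq:degree} is weakened.

\begin{prop}\label{prop:sharp}
There is a CohFT with unit, of rank $2$ and with $\deg c_{g,n}\le g-1+n$ for all $g,n$, such that
\[
\langle\tau_{2,2}\rangle_{2,0;2}=0,\qquad\int_{\oM_{2,1}}\lambda_2\,\He_{2,1}(a)\,c_{2,1;2}(v_2)=-\frac{a^2}{240}.
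\]
In particular $F^{\Lambda\He}\ne F$.
\end{prop}

We construct it in Section~\ref{sec:sharp}.

\subsection{Quantum correlators and the continuation of the \texorpdfstring{$\He$}{He}-class}

Theorem~\ref{thm:poly} allows us to evaluate $\He$ at arbitrary parameters. At parameters of sum zero no correction is needed.

\begin{thm}\label{thm:cont}
For $n\ge1$ and $2g-2+n>0$ we have
\begin{equation}\label{eq:cont}
A^1_{g,n}(\vec a)=\Lambda_g\,(1+\suma\psi_{n+1})\,\He_{g,n+1}(a_1,\dots,a_n,-\suma).
\end{equation}
Consequently, for every CohFT with unit, $\langle\tau_{d_1,\alpha_1}\cdots\tau_{d_n,\alpha_n}\rangle_{l,g-l;k}$ is the coefficient of $a_1^{d_1}\cdots a_n^{d_n}$ in
\[
\frac1\suma\int_{\oM_{g,n+1}}\lambda_l\,(1+\suma\psi_{n+1})\,\He_{g,n+1}(a_1,\dots,a_n,-\suma)\,c_{g,n+1;k}(v_{\alpha_1},\dots,v_{\alpha_n},v_1).
\]
\end{thm}

This is a by-product of the proof of Theorem~\ref{thm:main}; see Section~\ref{sec:cont}.

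\begin{rem}
By Theorem~\ref{thm:poly}, for fixed $\vec a$ the right hand side of \eqref{eq:cont} is the constant term in $r$ of an $\Omega$-class. Such constant terms were related to rubber maps in \cite{JPPZ} in degree $g$, and by Fan, Wu and You \cite{FWY} in higher degrees. What Theorem~\ref{thm:cont} adds is that they are values of the polynomial $\He$.
\end{rem}

\section{Proof of the rubber representation for the quantum flows}\label{sec:flows}

To prove Theorem~\ref{thm:flows}, we express both of its sides through one family of operators $Y_\alpha(b)$.

\subsection{Step 1: rubber calculus}

We use the following standard properties of the spaces $\oM^\bullet_\chi(\vec a,-\vec b)$; see \cite{Li,GV} and \cite[Section~2]{BSSZ}.
\begin{itemize}
\item[(R1)] The class $\tilde\psi_0+\tilde\psi_\infty$ is the divisor of maps with broken target. The virtual class of this divisor is the sum, over $\chi'+\chi''=\chi$, $p\ge1$ and $\vec y\in\ZZ^p_{>0}$, of the images of
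\[
\frac{y_1\cdots y_p}{p!}\,[\oM^\bullet_{\chi'}(\vec a,-\vec y)]^\vir\times[\oM^\bullet_{\chi''}(\vec y,-\vec b)]^\vir .
\]
\item[(R2)] A trivial component of degree $b$ can be removed at the cost of a factor $1/b$.
\item[(R3)] Push the virtual class forward to the product of the spaces $\oM_{g_C,n_C}$ over the nontrivial components. The result vanishes if there are at least two such components \cite[Lemma~2.3]{BSSZ}. For a connected source it is the DR cycle.
\item[(R4)] If $x_1$ lies on a nontrivial component, then $\tilde\psi_0=a_1\psi_1+D_1$. Here $\psi_1$ is pulled back from the moduli space of stable curves, and $D_1$ is the part of the divisor in (R1) where $x_1$ lies on a trivial component of the first factor \cite[Proposition~2.5 and Lemma~2.6]{BSSZ}.
\end{itemize}
Property (R4) compares the cotangent lines at $x_1$ before and after stabilisation, so the other components of the source play no role in it.

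On the divisor in (R1), the product $\prod_C\hbar^{-1}\Lambda_{g_C}c^{[\mu]}_{g_C,n_C}$ restricts to $\hbar^p$ times the contraction of the corresponding products for the two factors. So this divisor computes a composition of two operators \eqref{eq:rhd}. Since
\[
\frac1{1-\tilde\psi_0}-\frac1{1+\tilde\psi_\infty}=\frac{\tilde\psi_0+\tilde\psi_\infty}{(1-\tilde\psi_0)(1+\tilde\psi_\infty)},
\]
we get $\sS\circ\big(1-\frac1{1+\tilde\psi_\infty}\rhd{}\big)=1$, as in the proof of \cite[Proposition~5.3]{BLS}. By \eqref{eq:lowers} the operator $\sS$ is invertible, and
\begin{equation}\label{eq:Sinv}
\sS^{-1}=\sum_{j\ge0}(1-\sS)^j=1-\frac1{1+\tilde\psi_\infty}\rhd{},
\end{equation}
where the sum is finite for each $(g,n)$.

\subsection{Step 2: a deformation of the flows}

For $\vec z\in\ZZ^m$, $m\ge1$, and $d\ge0$, put
\[
G_{d,\alpha}(\vec z)=\sum_{g:\ 2g-1+m>0}\int_{\DR_g(-|\vec z|,\vec z)}\psi_1^d\,\Lambda_g\,c^{[\mu]}_{g,m+1}(v_\alpha\otimes\cdot\,).
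\]
Put also $G_{-1,\alpha}(\vec z)=\delta_{m,1}\eta(v_\alpha,\cdot)$, and $G_{d,\alpha}=0$ for $d<-1$. The push-forward property of DR cycles \cite[Corollary~2.13]{BLS} gives the identity of polynomials
\begin{equation}\label{eq:push}
G_{d,\alpha}(\vec z,q)(\,\cdot\otimes v_1)=G_{d-1,\alpha}(\vec z)+O(q^2).
\end{equation}
The one case not covered there, that of $\oM_{0,3}$, is accounted for by the definition of $G_{-1,\alpha}$.

For an integer $b\ge0$, define an operator on polynomial symbols by
\begin{equation}\label{eq:Xb}
(X_{d,\alpha}(b)f)_n(\vec a)=\sum_{\substack{I\sqcup J=\{1,\dots,n\}\\p\ge1}}\frac{\hbar^{p-1}}{p!}\sum_{\substack{\vec y\in\ZZ^p_{>0}\\|\vec y|=b+|\vec a_I|}}y_1\cdots y_p\;G_{d,\alpha}(\vec a_I,-\vec y)\cdot f_{p+|J|}(\vec y,\vec a_J).
\end{equation}
For any polynomial $Q$, the sum $\sum_{|\vec y|=B}y_1\cdots y_pQ(\vec y)$ is a polynomial in $B\ge0$ of degree at most $\deg Q+2p-1$; see \cite[Appendix~A]{BR}. So \eqref{eq:Xb} is polynomial in $(b,\vec a)$. The term with a DR cycle of genus $h$ raises the polynomial degree by at most $2h+2p-1$, and the genus by $h+p-1$. Therefore the Taylor coefficients of $X_{d,\alpha}(b)$ in $b$ preserve $\cA$.

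\begin{lem}\label{lem:X0}
For $d\ge0$, the operators $X_{d,\alpha}(0)$ and $X_{d,\alpha}$ agree on $\cA$.
\end{lem}

\begin{proof}
To compute a symbol we may set $p^\beta_a=0$ for $a\le0$. The lower indices in each monomial of $\overline H_{d,\alpha}$ add up to zero. So this substitution kills $\overline H_{d,\alpha}\star f-\overline H_{d,\alpha}f$, where $\overline H_{d,\alpha}$ is differentiated, at least once, in variables of positive index only. Next, for $|\vec z|=0$ the coefficients of $\overline H_{d,\alpha}$ are $G_{d,\alpha}(\vec z)$, as one sees by forgetting the last marked point. Expanding $\hbar^{-1}(f\star\overline H_{d,\alpha}-f\overline H_{d,\alpha})$ now gives \eqref{eq:Xb} with $b=0$.
\end{proof}

Note that $(X_{-1,\alpha}(b)f)_n(\vec a)=b\,f_{n+1}(b,\vec a)(v_\alpha\otimes\cdot\,)$. Hence the operator
\[
Y_\alpha(b)=\sum_{d\ge-1}b^dX_{d,\alpha}(b)
\]
has no pole at $b=0$. For each $(g,n)$ the sum is finite, for reasons of dimension.

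\begin{lem}\label{lem:conj}
On $\cA$ we have $\sum_{d\ge0}b^d\,\sigma X_{d,\alpha}\sigma^{-1}=Y_\alpha(b)$.
\end{lem}

\begin{proof}
We have $\sigma=e^\sD$ with $\sD=\partial/\partial u^1_1$. On symbols,
\[
(\sD f)_n(\vec a)=\Coeff_{q^1}f_{n+1}(\vec a,q)(\,\cdot\otimes v_1).
\]
Apply $\sD$ to \eqref{eq:Xb}. The terms in which the new argument $q$ belongs to $J$ give $X_{d,\alpha}(b)\sD f$. By \eqref{eq:push}, the terms in which it belongs to $I$ add up to $X_{d-1,\alpha}(b+q)f+O(q^2)$ before the coefficient of $q$ is taken. Hence
\[
\sD X_{d,\alpha}(b)-X_{d,\alpha}(b)\sD=\partial_bX_{d-1,\alpha}(b).
\]
With Lemma~\ref{lem:X0}, this gives
\[
\sigma X_{d,\alpha}\sigma^{-1}=\sum_{j=0}^{d+1}\frac1{j!}\,\partial_b^jX_{d-j,\alpha}(b)\Big|_{b=0}=\Coeff_{b^d}Y_\alpha(b).\qedhere
\]
\end{proof}

\subsection{Step 3: factorisation of the rubber operator}

The next lemma is an operator form of the recursion used in \cite[Proposition~4.5]{BLS}.

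\begin{lem}\label{lem:factor}
For every polynomial symbol $f$,
\[
(\sS f)_n(\vec a)(v_{\alpha_1},\dots,v_{\alpha_n})=\big(Y_{\alpha_n}(a_n)\cdots Y_{\alpha_1}(a_1)f\big)_0 .
\]
\end{lem}

\begin{proof}
Let $\vec a'=(a_2,\dots,a_n)$. Since $(\sS f)_0=f_0$, it suffices to show that
\begin{equation}\label{eq:rec}
(\sS f)_n(a_1,\vec a')(v_\alpha\otimes\cdot\,)=(\sS\,Y_\alpha(a_1)f)_{n-1}(\vec a').
\end{equation}
Write $Y_\alpha(a_1)f=f'+f''$, where $f'$ is the term with $d=-1$. Thus $f'$ is obtained from $f$ by fixing its first argument to be $(a_1,v_\alpha)$.

On the left of \eqref{eq:rec}, consider first the identity term of $\sS$ and the rubber maps with $x_1$ on a trivial component. In \eqref{eq:rhd}, a trivial component of degree $b$ contributes $\hbar b\cdot\hbar^{-1}\cdot b^{-1}=1$, by (R2). So these terms add up to $(\sS f')_{n-1}(\vec a')$.

For the remaining rubber maps, (R4) gives
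\[
\frac1{1-\tilde\psi_0}=\frac1{1-a_1\psi_1}+\frac{D_1}{(1-\tilde\psi_0)(1-a_1\psi_1)}.
\]
The first summand comes from the moduli space of curves. By (R3), it contributes only if the component through $x_1$ is the only nontrivial one. This component gives a cycle $\DR_h(a_1,\vec a_I,-\vec y)$, and the markings in $J=\{2,\dots,n\}\setminus I$ lie on trivial components. There are $m!/p!$ ways to label the ends of the latter over $\infty$, where $p$ is the length of $\vec y$. Comparing with \eqref{eq:Xb}, we see that the first summand contributes $f''_{n-1}(\vec a')$.

For the second summand we use the splitting in (R1). In the first factor we remove the trivial component through $x_1$, and what remains carries $1/(1-\tilde\psi_0)$. In the second factor, the end of that trivial component lies on a nontrivial component and carries $1/(1-a_1\psi_1)$. So the second factor produces $f''$, by the previous paragraph. The second summand thus contributes $((\sS-1)f'')_{n-1}(\vec a')$. The three contributions add up to the right hand side of \eqref{eq:rec}.
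\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
By definition, the derivative of $f^\tp$ in $t^{\alpha_1}_{d_1},\dots,t^{\alpha_n}_{d_n}$ at $t=0$ is
\[
(\sigma X_{d_n,\alpha_n}\cdots X_{d_1,\alpha_1}f)\big|_{u=0}.
\]
Multiply by $\prod a_i^{d_i}$ and sum over the $d_i$. By Lemma~\ref{lem:conj} we obtain $\big(Y_{\alpha_n}(a_n)\cdots Y_{\alpha_1}(a_1)\widehat{\sigma f}\big)_0$, and Lemma~\ref{lem:factor} concludes the proof.
\end{proof}

We record one more consequence of Lemma~\ref{lem:factor}. Define the \emph{weight} of a monomial $\epsilon^{2l}\hbar^{g-l}\mu^ka_1^{d_1}\cdots a_n^{d_n}$ in $f_n$ to be
\[
\textstyle\sum d_i+k+l-4g-n .
\]

\begin{lem}\label{lem:weight}
The operators $\sS$ and $\sS^{-1}$ preserve polynomial symbols and do not increase the weight.
\end{lem}

\begin{proof}
By \eqref{eq:Sinv} and Lemma~\ref{lem:factor}, it is enough to check that $Y_\alpha(b)$ does not increase the weight when $b$ is counted as one of the arguments. This is clear for $d=-1$. For $d\ge0$, take a term of \eqref{eq:Xb} with a DR cycle of genus $h$, integrated against $\psi_1^d\lambda_{l'}$ and the part of degree $k'$ of the CohFT. Then $d+k'+l'=2h-2+|I|+p$. The polynomial degree grows by at most $d+2h+2p-1$, the genus by $h+p-1$, and the number of arguments by $1+|I|-p$. So the weight grows by at most
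\[
(d+2h+2p-1)+k'+l'-4(h+p-1)-(1+|I|-p)=0.\qedhere
\]
\end{proof}

\section{Proof of the polynomiality}\label{sec:poly}

Throughout this section $r=\suma$. Chiodo's formula, applied directly to \eqref{eq:He}, produces negative powers of $r$. They are absent from the formula for $\Psi_{g,n}$, of which $\He_{g,n}$ is a coefficient.

\subsection{A graph formula}

The following is a form of Mumford's relation for roots.

\begin{lem}\label{lem:Mumford}
We have $c(-R\pp_*L)=c(\FF)^{-1}$. Hence $\Psi_{g,n}|_{\epsilon=0}=\hbar^g\He_{g,n}$.
\end{lem}

\begin{proof}
Passing from $M$ to $L$ replaces $a_i$ by $r-a_i$, and the multiplicities at the nodes by their opposites modulo $r$. For $j\ge1$ we have $B_{j+1}(1-x)=(-1)^{j+1}B_{j+1}(x)$ and $B_{j+1}(1)=B_{j+1}(0)$. So \eqref{eq:Chiodo} gives $\ch_j(R\pp_*L)=(-1)^{j+1}\ch_j(R\pp_*M)=\ch_j(\FF)$.
\end{proof}

By homogeneity we may set $\epsilon=1$. Define
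\[
\gamma_j=\frac{1-(1+r\hbar)^{-j}}{j\,r}\in\hbar\,\QQ[[r\hbar]],\qquad\beta_j(w)=\frac{\gamma_j}{j+1}\,r^{j+1}B_{j+1}\Big(\frac wr\Big)\in\QQ[r,w][[\hbar]].
\]
Taking logarithms, and using $\sum_i\phi_i^j=(-1)^{j+1}j!\ch_j(R\pp_*M)$, we find
\[
\prod_{i=1}^g\Big(1+\frac{r\hbar}{1+r\phi_i}\Big)=(1+r\hbar)^g\prod_{i=1}^g\frac{1+\frac{r\phi_i}{1+r\hbar}}{1+r\phi_i}=(1+r\hbar)^g\exp\Big(-\sum_{j\ge1}\gamma_j\,j!\,r^{j+1}\ch_j(R\pp_*M)\Big).
\]
The exponential of a linear combination of the classes \eqref{eq:Chiodo} is a sum over stable graphs. This is computed in \cite[Corollary~4]{JPPZ}, by an argument in which the coefficients of the combination play no role. In our case the result is
\begin{align}\label{eq:graph}
\Psi_{g,n}(\vec a)\big|_{\epsilon=1}=\frac{(1+r\hbar)^g}{\prod_i(1-a_i\psi_i)}\sum_\Gamma\sum_{w\in W_\Gamma}\frac{r^{-h^1(\Gamma)}}{|\Aut\Gamma|}\,(\mathsf b_\Gamma)_*\bigg[&\prod_ve^{-\sum_j\beta_j(0)\kappa_j(v)}\prod_ie^{\sum_j\beta_j(a_i)\psi_i^j}\\
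&\times\prod_e\frac{1-e^{\sum_j\beta_j(w_e)(\psi_e^j-(-\psi'_e)^j)}}{\psi_e+\psi'_e}\bigg].\notag
\end{align}
Here $\mathsf b_\Gamma$ is the gluing map. Each edge $e\in E=E(\Gamma)$ is oriented, with $\psi_e$ at its head and $\psi'_e$ at its tail; the formula does not depend on the orientation. For $w\in\mathbb R^E$ and a set $U$ of vertices, let $\dv w(U)$ be the sum of $w$ over the edges leaving $U$ minus its sum over the edges entering $U$. Let $a(U)$ be the sum of the $a_i$ over the legs in $U$. Then
\[
W_\Gamma=\{w\in\{0,\dots,r-1\}^E:\ \dv w(v)\equiv a(v)\bmod r\ \text{ for every vertex }v\}.
\]

\subsection{Sums over weightings}

Sums over $W_\Gamma$ are well understood when $r$ is large compared with the weights of the legs; see \cite[Appendix~A]{JPPZ}, \cite{Pix,Spe} and \cite[Proposition~3.2]{MV}. We need the case $r=\suma$. Equation~\eqref{eq:trees} below is a version, at finite $r$, of the spanning tree formula of Zagier \cite{Pix}.

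Let $v_0$ be the vertex carrying the $n$-th leg. Orient $\Gamma$ so that the edges of some spanning tree $T_0$ point towards $v_0$.

\begin{lem}\label{lem:weightings}
For every polynomial $Q$, the expression $r^{-h^1(\Gamma)}\sum_{w\in W_\Gamma}Q(w)$ is a polynomial in $\vec a$ of degree at most $\deg Q$ on the set $\{\vec a\in\ZZ^n_{\ge0}:a_n>0\}$.
\end{lem}

\begin{proof}
Let $\xi_e$, $e\in E$, be variables, and let $T$ be a spanning tree. For $e\in T$, let $U_{T,e}$ be the component of $T\setminus e$ containing the tail of $e$. For $f\notin T$, let $\xi_{T,f}$ be the signed sum of the $\xi_e$ along the cycle of $T\cup f$, oriented like $f$. We claim that
\begin{equation}\label{eq:trees}
\sum_{w\in W_\Gamma}e^{\sum_ew_e\xi_e}=\sum_T\prod_{e\in T}e^{a(U_{T,e})\xi_e}\prod_{f\notin T}\frac{e^{r\xi_f}-1}{e^{\xi_{T,f}}-1}.
\end{equation}

Choose a small $\delta\in\QQ^E_{>0}$ with $\dv\delta(v)>0$ for all $v\ne v_0$. For instance, send a small flow along $T_0$ from each vertex to $v_0$, and give much smaller values to the other edges. Then $W_\Gamma$ is the set of integer points of
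\[
\Delta=\{w\in\mathbb R^E:\ 0\le w_e+\delta_e\le r,\quad\dv w(v)\in a(v)+r\ZZ\},
\]
which is a finite disjoint union of rational polytopes.

At a vertex of one of these polytopes, the edges with $0<w_e+\delta_e<r$ contain no cycle. So they lie in a spanning tree $T$, and $\theta_f:=w_f+\delta_f\in\{0,r\}$ for $f\notin T$. For $e\in T$ and $U=U_{T,e}$, summing the congruences over $U$ gives
\[
w_e+\delta_e\equiv a(U)+\dv\delta(U)\pmod r .
\]
If $v_0\notin U$, then $0\le a(U)<r$ and $\dv\delta(U)>0$. If $v_0\in U$, then $0<a(U)\le r$ and $\dv\delta(U)<0$. In both cases the right hand side lies strictly between $0$ and $r$, so it equals the left hand side. It follows that the polytopes are simple, and that their vertices correspond bijectively to the pairs $(T,\theta)$.

The vertex $(T,\theta)$ is close to the integer point $w^0$ with $w^0_e=a(U_{T,e})$ for $e\in T$ and $w^0_f=\theta_f$ for $f\notin T$. The two points have integer divergences, hence equal ones. So the integer points of the tangent cone at this vertex are obtained from $w^0$ by adding, for each $f\notin T$, the cycle of $T\cup f$ with an integer multiplicity $j_f$. Here $j_f\ge0$ if $\theta_f=0$, and $j_f\le-1$ if $\theta_f=r$. In the generating function of the cone, the edge $f$ contributes $1/(1-e^{\xi_{T,f}})$ in the first case and $-e^{r\xi_f}/(1-e^{\xi_{T,f}})$ in the second. By Brion's theorem \cite{Bri,BeR}, the generating function of the integer points of a rational polytope is the sum of those of the tangent cones at its vertices. Summing over $\theta$ and $T$ gives \eqref{eq:trees}.

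Now take the homogeneous part of degree $j$ in $\xi$. Each tree contributes a polynomial in $\vec a$ of degree at most $j+h^1(\Gamma)$, divisible by $r^{h^1(\Gamma)}$, whose coefficients are rational functions of $\xi$. The left hand side is a polynomial in $\xi$, so its coefficients are fixed linear combinations of its values at finitely many generic points. This proves the lemma for all monomials $Q$ of degree $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Give $a_i$, $r$ and $w_e$ degree $1$, and $\hbar$ degree $-1$. Then $\beta_j$ is homogeneous of degree $j$. So in \eqref{eq:graph}, the coefficient of $\hbar^h$ times a decorated stratum of codimension $i$ has the form
\[
r^{-h^1(\Gamma)}\sum_{w\in W_\Gamma}Q(\vec a,w),
\]
with $Q$ a homogeneous polynomial of degree $i+h$. By Lemma~\ref{lem:weightings} it is a polynomial of degree at most $i+h$ on the set where $a_n>0$. The same holds for any other leg in place of the $n$-th. The resulting polynomial classes agree on $\ZZ^n_{>0}$, so they coincide. Taking $h=g-l$ gives the first claim, and the case $h=g$ is that of $\He_{g,n}$.

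Finally, a term of codimension $i$ contains at most $i$ factors $\gamma_j$. Since $\gamma_j\in\hbar\QQ[[r\hbar]]$, the polynomial $Q$ is divisible by $r$ when $h>i$. This gives the last claim.
\end{proof}

\section{Proof of the representations for arbitrary CohFTs}\label{sec:proofmain}

\subsection{Systems of classes}

A \emph{system} is a collection of classes $B_{g,n}(\vec a)\in H^*(\oM_{g,n+1})[\epsilon^2,\hbar]$, for $n\ge1$ and $\vec a\in\ZZ_{>0}^n$, which is $S_n$-equivariant and homogeneous of degree $g$ in $(\epsilon^2,\hbar)$. We include a scalar term $B_{0,1}(a)$.

Formula \eqref{eq:rhd} also defines an operation on systems. One omits the CohFT, glues the points of the rubber map over $\infty$ to the first $m$ markings of the class $B_{g',m}(\vec b)$, and pushes forward to $\oM_{g,n+1}$. For $(g',m)=(0,1)$, the point over $\infty$ becomes the last marking. Equation~\eqref{eq:Sinv} holds for systems, with the same proof.

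A system defines a symbol $\langle B\rangle$ by $\langle B\rangle_0=0$ and
\[
\langle B\rangle_n(\vec a)=\sum_g\int_{\oM_{g,n+1}}B_{g,n}(\vec a)\,c^{[\mu]}_{g,n+1}(\,\cdot\otimes v_1).
\]
The gluing axioms of the CohFT give $\langle\sS B\rangle=\sS\langle B\rangle$. Let $\se$ be the system whose only nonzero term is $\se_{0,1}(a)=1/a$. With $A^1_{0,1}=0$, we have
\begin{equation}\label{eq:Se}
\sS\se=\se+A^1 .
\end{equation}

\subsection{The localisation relation}

From now on $r$ is independent of $\vec a$. Define a system $Z(r)$ by $Z_{0,1}=0$ and
\[
Z_{g,n}(\vec a;r)=\big(1-(r-\suma)\psi_{n+1}\big)\,\sO_{g,n+1}(a_1,\dots,a_n,r-\suma).
\]
By Theorem~\ref{thm:poly} it is a polynomial in $r$. Using \eqref{eq:Sinv} and \eqref{eq:Se}, put
\begin{equation}\label{eq:Pi}
\Pi(r)=\sS^{-1}\big(Z(r)-A^1\big)=Z(r)-\frac1{1+\tilde\psi_\infty}\rhd\big(\se+Z(r)\big).
\end{equation}

\begin{prop}\label{prop:loc}
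For every $r$, the coefficient of $\epsilon^{2l}\hbar^{g-l}$ in $\Pi_{g,n}(\vec a;r)$ has cohomological degree at most $g-1+l$.
\end{prop}

For $\sO=\Lambda\He$ and $r=\suma$ this is the relation of \cite{BLSOmega} quoted in \cite[Example~5.2]{BLS}. For $\sO=\Psi$ we twist by a negative line bundle. This device goes back to \cite{FP}, and is used for the classical DR/DZ equivalence in \cite{BSS}. On an orbifold line it has the advantage of producing no edge factors.

\begin{proof}
Fix $(g,n)\ne(0,1)$ and $\vec a$. The class $\Pi_{g,n}(\vec a;r)$ is a finite sum of polynomials in $r$, so we may assume that $r$ is a large integer.

\smallskip
\emph{The equivariant class.} Let $\mathcal X$ be the projective line with a point $B\ZZ_r$ at $\infty$, and let $\cT=T_{\mathcal X}(-0)$, a line bundle of degree $1/r$. Let $\CC^*$ act on $\mathcal X$ in the standard way, so that $\cT$ has weight $0$ at $0$ and weight $\mathsf t/r$ at $\infty$. Let $\mathcal M$ be the space of connected stable maps $f$ of genus $g$ to $\mathcal X$, relative to $0$ with profile $\vec a$, and with one more marking $x_{n+1}$, at which $f^*\cT$ has age $\suma/r$. Its virtual dimension is $2g-1+n$.

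Take $\mathcal N=\mathcal O$ if $\sO=\Lambda\He$, and $\mathcal N=\cT^{-1}$ if $\sO=\Psi$. Put $\mathbb V=(R^1\pp_*f^*\mathcal N)^\vee$, where $\pp$ is now the universal curve of $\mathcal M$. In the first case $\mathbb V$ is the Hodge bundle. In the second, $f^*\mathcal N$ has negative total degree and nonpositive degree on each component, so it has no sections. Its Euler characteristic is $1-g-\frac\suma r-(1-\frac\suma r)=-g$. So in both cases $\mathbb V$ is an equivariant vector bundle of rank $g$. Consider the push-forward to $\oM_{g,n+1}$ of
\begin{equation}\label{eq:equiv}
\sum_{l=0}^g\epsilon^{2l}\hbar^{g-l}\,c_l^{\CC^*}(\mathbb V)\cap[\mathcal M]^\vir .
\end{equation}
Its $l$-th term lies in $H^*(\oM_{g,n+1})[\mathsf t]$ and has total degree $(3g-2+n)-(2g-1+n)+l=g-1+l$. It is therefore enough to show that this push-forward equals $\Pi_{g,n}(\vec a;r)$ at $\mathsf t=1$.

\smallskip
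\emph{Fixed loci.} We use the virtual localisation formula \cite{GV}, in the form given for this space in \cite[Section~3]{JPPZ}, with $0$ and $\infty$ exchanged. A fixed map contains Galois covers of $\mathcal X$, called edges, of degrees $b_1,\dots,b_m$ with $|\vec b|=\suma$. At a connected component of $f^{-1}(\infty)$ not containing $x_{n+1}$, the adjacent degrees would add up to a positive multiple of $r$. As $r>\suma$, there is no such component. So $f^{-1}(\infty)$ is either the point $x_{n+1}$, and then $m=1$, or a contracted curve $C_\infty$ of some genus $g'$ meeting all the edges.

On $C_\infty$, the bundle $f^*\cT$ has age $1-b_j/r$ at the $j$-th node and age $\suma/r$ at $x_{n+1}$. After forgetting the orbifold structure at these points, $f^*\cT$ and $f^*\cT^{-1}$ become the bundles $L$ and $M$ of Section~\ref{sec:omega}, for the space $\oR_{g'}(\vec b,r-\suma)$.

A fixed locus contributes to $[\mathcal M]^\vir$ the product of the following factors:
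\begin{itemize}
\item $1/(b_1\cdots b_m)$, from the automorphisms of the edges;
\item if the target is expanded, $-\frac1{m!}\,b_1\cdots b_m/(\mathsf t+\tilde\psi_\infty)$ on the rubber space $\oM^\bullet_\chi(\vec a,-\vec b)$; otherwise $\vec b=\vec a$, and this factor is absent;
\item if $C_\infty$ is present,
\[
\sum_{i\ge0}\Big(\frac{\mathsf t}r\Big)^{g'-1+m-i}c_i(-R\pp_*L)\prod_{j=1}^m\frac r{\mathsf t/b_j-\psi_j}.
\]
\end{itemize}
By Lemma~\ref{lem:Mumford}, the value of the last factor at $\mathsf t=1$ is
\begin{equation}\label{eq:vertex}
\frac{b_1\cdots b_m\;r^{1-g'}}{\prod_{j=1}^m(1-b_j\psi_j)\,\prod_{i=1}^{g'}(1+r\phi_i)} .
\end{equation}

\smallskip
\emph{The restriction of $\mathbb V$.} Let $\mathcal N=\cT^{-1}$. On an edge, $f^*\mathcal N$ has degree $-b_j/r\in(-1,0)$, so it has no cohomology. At the nodes joining the edges to $C_\infty$ it has nonzero age, so these nodes do not contribute to the normalisation sequence. On the rubber part it is equivariantly trivial. Hence, in equivariant $K$-theory, $\mathbb V$ is the sum of three terms: the bundle $\FF$ with weight $\mathsf t/r$, the Hodge bundles of the connected components $C$ of the rubber part, and a trivial bundle of rank $m-\#\{C\}$. At $\mathsf t=1$, the insertion in \eqref{eq:equiv} thus restricts to
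\begin{equation}\label{eq:twist}
\Big(\hbar^m\prod_C\hbar^{-1}\Lambda_{g_C}\Big)\cdot\prod_{i=1}^{g'}\Big(\hbar+\epsilon^2\big(\phi_i+\tfrac1r\big)\Big).
\end{equation}
The first factor is absent if the target is not expanded, and the second is absent if there is no $C_\infty$. For $\mathcal N=\mathcal O$ the same holds with $\Lambda_{g'}$ as the second factor.

\smallskip
\emph{The sum.} We have
\[
r^{1-g'}\prod_{i=1}^{g'}\frac{\hbar+\epsilon^2(\phi_i+1/r)}{1+r\phi_i}=r^{1-2g'}\prod_{i=1}^{g'}\Big(\epsilon^2+\frac{\hbar r}{1+r\phi_i}\Big).
\]
So for both choices of $\mathcal N$, the product of \eqref{eq:vertex} and the second factor of \eqref{eq:twist} pushes forward to $b_1\cdots b_m\,Z_{g',m}(\vec b;r)$. The locus with unexpanded target therefore contributes $Z_{g,n}(\vec a;r)$. The loci with expanded target contribute $-\frac1{1+\tilde\psi_\infty}\rhd Z(r)$ if $C_\infty$ is present, and $-\frac1{1+\tilde\psi_\infty}\rhd\se$ if it is not. The total is \eqref{eq:Pi}.
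\end{proof}

\subsection{The specialisation \texorpdfstring{$r=\suma$}{r=a}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the symbol
\[
P=\sS^{-1}\big(\widehat{F^\sO}-\widehat F\big).
\]
We obtain two constraints on its monomials $\epsilon^{2l}\hbar^{g-l}\mu^ka_1^{d_1}\cdots a_n^{d_n}$.

First, $\widehat F$ has weight at most $-3$, by \eqref{eq:Fbounds}. By Theorem~\ref{thm:poly}, for both choices of $\sO$, the part of cohomological degree $i$ of $\Coeff_{\epsilon^{2l}\hbar^{g-l}}\sO_{g,n}$ has polynomial degree at most $i+g-l$. Taking $i=3g-3+n-k$, we see that $\widehat{F^\sO}$ also has weight at most $-3$. By Lemma~\ref{lem:weight}, $P$ is a polynomial symbol, and its monomials satisfy
\begin{equation}\label{eq:first}
\textstyle\sum d_i\le4g-3+n-k-l .
\end{equation}

Second, we specialise \eqref{eq:Pi}. In \eqref{eq:rhd} we have $|\vec b|=\suma$, so $\sS$ commutes with multiplication by $\suma$ and with the substitution $r=\suma$. This substitution gives $Z_{g,n}(\vec a;\suma)=\sO_{g,n+1}(\vec a,0)$. Since Theorem~\ref{thm:poly} allows zero entries, this value is the geometrically defined class. A marking of weight zero does not change the root or its cohomology, so for $2g-2+n>0$,
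\[
\prod_{i=1}^n(1-a_i\psi_i)\cdot\sO_{g,n+1}(\vec a,0)=\pi^*\Big(\prod_{i=1}^n(1-a_i\psi_i)\cdot\sO_{g,n}(\vec a)\Big).
\]
The string equation for $\psi$-classes then gives $\pi_*Z_{g,n}(\vec a;\suma)=\suma\,\sO_{g,n}(\vec a)$. In the remaining case $(g,n)=(0,2)$, both $Z_{0,2}$ and $A^1_{0,2}$ equal $1$. By the unit axiom and Proposition~\ref{prop:BLS}, it follows that
\[
\langle Z(\suma)-A^1\rangle=\suma\,\big(\widehat{F^\sO}-\widehat F\big),\qquad\text{hence}\qquad\langle\Pi(\suma)\rangle=\suma\,P .
\]
By Proposition~\ref{prop:loc}, a nonzero term of $\langle\Pi(\suma)\rangle$ has $3g-2+n-k\le g-1+l$. That is,
\begin{equation}\label{eq:second}
k+l\ge2g-1+n ,
\end{equation}
and all terms of $P$ are high.

Together, \eqref{eq:first} and \eqref{eq:second} give $\sum d_i\le2g-2$. This bound does not depend on $n$, so $P$ is the symbol of an element of $\cA$ of degree at most $-2$. Define $\cP^\sO$ by $\widehat{\sigma\cP^\sO}=P$. It has degree at most $-2$ as well, because $\sigma^{-1}$ does not increase the degree. By Theorem~\ref{thm:flows}, the symbol of $(\cP^\sO)^\tp$ is $\sS P=\widehat{F^\sO}-\widehat F$, which proves \eqref{eq:main}. Uniqueness also follows from Theorem~\ref{thm:flows}, since $\sS$ and $\sigma$ are invertible.

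Finally, all terms of $\widehat F$ are low by \eqref{eq:Fbounds}, and hence so are those of $\sS^{-1}\widehat F$, by \eqref{eq:lowers}. As $P$ is high, we get $P=[\sS^{-1}\widehat{F^\sO}]_\high$. By \eqref{eq:Sinv}, this is \eqref{eq:P}.
\end{proof}

\subsection{The specialisation \texorpdfstring{$r=0$}{r=0}}\label{sec:cont}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Take $\sO=\Lambda\He$, and set $\epsilon=0$ and $\hbar=1$, so that $\Lambda_g=1$. Then
\[
Z_{g,n}(\vec a;0)=(1+\suma\psi_{n+1})\He_{g,n+1}(\vec a,-\suma).
\]
By the last claim of Theorem~\ref{thm:poly}, this class vanishes in cohomological degrees less than $g$. So does $A^1_{g,n}$, and hence so does the $(g,n)$-term of $\sS\Pi(0)=Z(0)-A^1$.

Suppose that $\Pi(0)\ne0$, and take a nonzero term with $2g+n$ minimal. It equals the corresponding term of $\sS\Pi(0)$, so it vanishes in degrees less than $g$. By Proposition~\ref{prop:loc} it also vanishes in degrees at least $g$, a contradiction. Hence $Z(0)=A^1$. Multiplying by $\Lambda_g$ restores $\epsilon$ and $\hbar$ and gives \eqref{eq:cont}. The formula for the correlators follows from Proposition~\ref{prop:BLS} and the unit axiom.
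\end{proof}

\section{Proof of the optimality of the degree condition}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $V=\CC[\omega]/(\omega^2)$, with $v_1=1$, $v_2=\omega$ and $\eta(y,y')=\Coeff_\omega(yy')$. Thus $\eta^{-1}=1\otimes\omega+\omega\otimes1$. Put
\[
c^0_{g,n}(y_1,\dots,y_n)=\Coeff_\omega\big(y_1\cdots y_n\,(\lambda_g+2\lambda_{g-1}\omega)\big),\qquad\lambda_{-1}=0 .
\]
The class $\lambda_g+2\lambda_{g-1}\omega$ is multiplicative at a separating node. At a nonseparating node it restricts to $2\omega$ times the same class in genus $g-1$. So $c^0$ is a CohFT with unit. Up to signs, it is the Gromov--Witten theory of $\mathbb P^1$ in degree zero.

Define $R(z)\in\operatorname{End}(V)[z]$ by $R(z)1=1$ and $R(z)\omega=\omega+z\cdot1$. The operator $R(z)-\mathrm{id}$ is self-adjoint with square zero, so $R$ satisfies the symplectic condition. Let $c$ be the image of $c^0$ under the Givental action of $R$, which is a CohFT with unit \cite[Section~2]{PPZ}. No translation is needed, because $R$ fixes the unit. So $c$ is a sum over stable graphs with $c^0$ at the vertices, $R^{-1}(\psi)$ on the legs, and the bivector
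\[
\frac{\eta^{-1}-\big(R^{-1}(\psi)\otimes R^{-1}(\psi')\big)\eta^{-1}}{\psi+\psi'}=1\otimes1
\]
on the edges. If $j$ of the arguments are $\omega$ and the others are $1$, each graph contributes in degree
\[
\textstyle\sum_v(g_v-1)+|E|+j=g-1+j\le g-1+n .
\]

In $c_{2,1}(\omega)$, the vertex $v$ with the leg carries $\lambda_{g_v}-2\psi_1\lambda_{g_v-1}$, and any other vertex $v$ carries $2\lambda_{g_v-1}$. After multiplication by $\lambda_2$ only trees survive. There are three of them: a single vertex, two vertices of genus one, and a vertex of genus zero that carries the leg and two elliptic tails. The last tree has two automorphisms. Using
\[
\int_{\oM_{2,1}}\psi_1\lambda_1\lambda_2=\frac1{2880},\qquad\int_{\oM_{1,2}}\psi_1\lambda_1=\int_{\oM_{1,1}}\lambda_1=\frac1{24},
\]
we obtain
\[
\int_{\oM_{2,1}}\lambda_2\,c_{2,1}(\omega)=-\frac2{2880}-\frac2{24}\cdot\frac2{24}+\frac12\Big(\frac2{24}\Big)^2=-\frac1{240}.
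\]
The part of degree zero of $\He_{2,1}(a)$ is $a^2$, which gives the stated integral. On the other hand, $\langle\tau_{2,2}\rangle_{2,0;2}$ has $k+l=4$ and $2g-2+n=3$, so it vanishes by \eqref{eq:Fbounds}.
\end{proof}

\end{document}
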